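# Tilt stability governs every stochastic convex program: a finite-sample theory without regularity conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duchi and Ruan showed that the asymptotic difficulty of a smooth, nondegenerate stochastic convex program is determined by how its minimizer moves under linear tilts of the objective. They asked for a finite-sample theory. We give one for arbitrary convex Lipschitz losses, with no smoothness, curvature, uniqueness or constraint qualification.

Our main estimator uses $n$ samples in dimension $d$ and returns an *exact* minimizer of the population objective tilted by a vector of expected norm $O(\sqrt{\log(2d)/n})$, once $n$ exceeds a fixed polynomial in $d$. The best previous bound was $O(\sqrt{d/n})$, and order $1/\sqrt n$ is unavoidable. We also prove a finite-sample linearization of the empirical minimizer for every such problem. It implies that one simple estimator attains the local minimax distance to the solution set, up to universal constants, for all objectives at once.

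## 1. Introduction

### 1.1 Setting

We observe $S_1,\dots,S_n$ i.i.d. from an unknown law $P$ and wish to minimize

$$F(x)=F_P(x)=Pf(x,\cdot)+h(x),\qquad x\in\mathbb R^d .$$

Here $Pq=\int q\,dP$, and $P_n$ is the empirical law. The functions $f$ and $h$ are known. We assume only the following.

- The loss $f(x,s)$ is measurable in $s$, and convex and $1$-Lipschitz in $x$. We normalize $f(0,s)=0$.
- The function $h$ is closed, proper and convex, and $h(x)/\|x\|\to\infty$ as $\|x\|\to\infty$.

For example, $h$ may be the indicator of any compact convex set. No constant below depends on $h$.

Let $X_P=\arg\min F_P$. The **residual** of $x$ is the size of the smallest tilt that makes $x$ exactly optimal:

$$\mathcal R(x)=\operatorname{dist}(0,\partial F(x))=\inf\{\|v\|: x\in\arg\min (F-\langle v,\cdot\rangle)\}.$$

The **tilt modulus** of $F$ is

$$\tau_F(\varepsilon)=\max\{\operatorname{dist}(x,X_P):\mathcal R(x)\le\varepsilon\}.$$

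It is $O(\varepsilon)$ under quadratic growth and vanishes for small $\varepsilon$ at a sharp minimum. In general it need not follow a power law.

Finally, let $\mathfrak M(n,d)=\sup_{f,h}\inf_{\hat x}\sup_P\mathbb E\,\mathcal R(\hat x)$ be the minimax residual over randomized estimators.

### 1.2 What was known

**Local optimality.** Duchi and Ruan [1] prove an asymptotic local minimax theorem under smoothness, a constraint qualification, strict complementarity and second-order growth. They leave finite-sample analogues open. Davis, Drusvyatskiy and Jiang [2] extend the asymptotic theory to nonsmooth problems with an active manifold.

Finite-sample results exist for particular classes. Jiang and Pananjady [3] treat smooth strongly convex problems, and Yang and Yuan [4] treat linear objectives. In a first-order oracle model, Zhu, Chatterjee, Duchi and Lafferty [5] identify a modulus of this type as the two-point benchmark. They attain it adaptively in dimension one, up to logarithms and under a growth condition on the modulus.

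**Small residuals.** Recursive regularization [6, 7, 8] finds a point within distance $\varrho$ of a point with small residual. Its cost diverges as $\varrho\to0$, and without smoothness it does not control the residual of the output. An empirical minimizer can have constant residual at every sample size [9].

The best previous bounds are those of Areces, Duchi and Sommers [10]:

$$\mathfrak M(n,d)\le C\sqrt{d/n},\qquad\quad \mathfrak M(n,d)\ge c\min\Big\{1,\sqrt{\log(d/n)/n}\Big\}\quad\text{if } n\ge3,\ d\ge e^2n .$$

They leave open whether $\sqrt{d/n}$ is sharp. For all $n$ and $d$, a two-point argument with linear losses on a ball gives $\mathfrak M(n,d)\ge c/\sqrt n$.

### 1.3 New results

Throughout, $C,c,C_0,C_1$ denote positive universal constants.

**Theorem 1 (exact solution of a nearly optimal tilt).**

(a) If $n\ge C_0d^{21}$, there is an estimator such that, for every $P$ and every $t\ge0$,

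$$\mathbb P\left(\mathcal R(\hat x)>C\sqrt{\frac{(1+t)\log (2d)}{n}}\right)\le e^{-t}+\frac Cn,\qquad \mathbb E\,\mathcal R(\hat x)\le C\sqrt{\frac{\log(2d)}n}.$$

(b) For all $n$ and $d$, empirical minimization with a Gaussian tilt satisfies

$$\mathbb E\,\mathcal R(\hat x)\le \frac{4d^{1/4}}{\sqrt n}+\frac{5d}n .$$

Together, the two parts give, for all $n$ and $d$,

$$\frac c{\sqrt n}\le \mathfrak M(n,d)\le C\sqrt{\frac{\log(2d)}n}+\frac{Cd^{11}}n .$$

So $\sqrt{d/n}$ is not sharp. In the leading term, $d$ can be replaced by $\log d$, which determines that term up to a factor $\sqrt{\log d}$. Because the output solves a tilted problem exactly, it inherits every property shared by the solutions of all small tilts. This includes discontinuous properties, such as which constraints are active.

The next two theorems concern the estimator

$$\hat x=\arg\min_x\{P_nf(x,\cdot)+h(x)-\langle u,x\rangle\},\tag{1}$$

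where $u$ is independent of the sample and uniform on the ball of radius $1/n$. For $\zeta\in(0,1)$ put

$$\omega^2=\frac{4}{n}\big(3d\log(3n)+\log(1/\zeta)\big).\tag{2}$$

Fix $x^*\in X_P$ and a measurable $g^*(s)\in\partial f(x^*,s)$ with $-Pg^*\in\partial h(x^*)$. Let $\bar g=(P_n-P)g^*$.

**Theorem 2 (finite-sample linearization).** With probability at least $1-\zeta$, for every $\eta\in(0,1)$ there are a convex function $\tilde F$ and a vector $\rho$ such that

$$\hat x\in\arg\min\{\tilde F+\langle\bar g+\rho,\cdot\rangle\},\qquad \|\rho\|\le \frac{6\omega^2}\eta,$$

$$(1-\eta)(F-\min F)\le\tilde F\le(1+\eta)(F-\min F).$$

Take $\eta=n^{-1/4}$. Then $\hat x$ solves the population problem tilted by an average of i.i.d. vectors. The relative error in the objective is $n^{-1/4}$, and the error in the tilt is $O(dn^{-3/4}\log n)$. This is the relation that underlies [1], now with explicit errors and no second-order structure.

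**Theorem 3 (local minimax optimality).**

(a) With probability at least $1-2\zeta$,

$$\operatorname{dist}(\hat x,X_P)\le 2\,\tau_F\left(\frac{4+4\sqrt{2\log(1/\zeta)}}{\sqrt n}+48\omega^2\right).$$

(b) For every objective $F$, there are known functions $(f,h)$ and two laws whose objectives are $F$ and $F-\langle v,\cdot\rangle$, with $\|v\|\le 1/(2\sqrt n)$, such that the following holds. Under one of the two laws, any given estimator is at distance at least $\frac12\tau_F\big(1/(4\sqrt n)\big)$ from the solution set with probability at least $1/4$.

(c) Suppose $h$ is an indicator function and the family of losses contains all linear functions of norm one. Measure distances in any norm, and let

$$\Omega_P(r)=\sup\{\operatorname{dist}(X_P,X_Q): H(P,Q)\le r\},\qquad H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2,$$

where the distance between two sets is the smallest distance between their points. Then $\operatorname{dist}(\hat x,X_P)\le\Omega_P(4\omega)$ with probability at least $1-\zeta$. Conversely, if $H(P,Q)\le1/(2\sqrt n)$, every estimator errs by at least $\frac12\operatorname{dist}(X_P,X_Q)$ with probability at least $1/4$ under $P$ or under $Q$.

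For fixed $\zeta$ and $n\ge d^2\log^2(3n)$, parts (a) and (b) match for every $F$, up to universal constants in the argument and the value of $\tau_F$. Part (c) keeps the loss fixed and perturbs the law, as in [1]. It attains the Hellinger modulus [11] at the price of a factor $O(d\log n)$ in sample size. The lower bounds are standard two-point arguments, as in [5, 11]. The upper bounds are the contribution.

### 1.4 Sources of ideas

The use of a random tilt and an expansion of its Jacobian determinant comes from [10], and is related to objective perturbation [12]. Nonnegative Bregman remainders are used to analyze empirical minimizers in [13]. Our accumulating penalties are a variant of recursive regularization [6].

Section 3 uses the description-length method of adaptive data analysis [14] and a determinant potential familiar from online row sampling [15]. The classical error bound for $N$ adaptive queries is $\tilde O(N^{1/4}/\sqrt n)$ [16]. The optimal trade-off is the subject of recent work [17], and we claim no priority for improving on $N^{1/4}$. We prove the version we need from scratch.

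We use standard facts on epi-convergence and measurable selection [18, Chapters 7 and 14]. We also use the interchange rule [19]: $\partial(Qf)(x)$ is the set of means $Qg$ of measurable selections $g(s)\in\partial f(x,s)$.

## 2. Randomly tilted empirical minimization

### 2.1 Reduction to smooth functions

Let $u$ in (1) have any density $\phi$. The conjugate of $P_nf+h$ is finite and convex, hence differentiable almost everywhere. So $\hat x$ is almost surely unique.

Let $f_j$ be the mollification of $f$ in $x$ at radius $j^{-2}$. Let $h_j$ be the same mollification of $\inf_y\{h(y)+j\|\cdot-y\|\}$, plus $\|\cdot\|^2/j$. Then $f_j$ is smooth, convex and $1$-Lipschitz, and $f_j\to f$ uniformly. The function $h_j$ is smooth and strongly convex, and epi-converges to $h$.

Let $\hat x_j$ be the estimator (1) for $(f_j,h_j)$. Convergence of minimizers under epi-convergence [18, 7.32–7.33] gives two facts.

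**(S1)** $\hat x_j\to\hat x$ almost surely.

**(S2)** Suppose that, along a subsequence, $\hat x_j$ minimizes $P(w_jf_j)+h_j-\langle v_j,\cdot\rangle$, where $0\le w_j\le2$, $w_j\to w$ weakly in $L^2(P)$, and $v_j\to v$. Then $\hat x$ minimizes $P(wf)+h-\langle v,\cdot\rangle$.

For (S2), note that the functions $P(w_jf_j)$ are uniformly Lipschitz and converge pointwise, hence locally uniformly.

In the smooth case write $g=\nabla_xf$ and $A_S(x)=\nabla h(x)+P_ng(x,\cdot)$. The map $A_S$ is a diffeomorphism of $\mathbb R^d$. Given the sample $S$, the point $\hat x=A_S^{-1}(u)$ therefore has density

$$p_S(x)=\phi(A_S(x))\det\nabla A_S(x).\tag{3}$$

Formula (3) remains a probability density if the weights $1/n$ in $A_S$ are replaced by any nonnegative weights.

### 2.2 The estimator is exactly optimal for a nearby law

**Proposition 4.** Let $u$ be uniform on the ball of radius $1/n$. Fix a measurable $\psi$ with values in the unit ball of $\mathbb R^d$. With probability at least $1-\zeta$, for every $\eta\in(0,1]$ there are a function $w$ and a vector $v$ such that

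$$Pw=1,\qquad |w-1|\le\eta,\qquad P(w-1)^2\le\omega^2,\tag{4}$$

$$\|v\|\le 3\omega^2/\eta,\qquad \|P(w\psi)-P_n\psi\|\le3\omega^2/\eta,$$

and $\hat x$ minimizes $P(wf)+h-\langle v,\cdot\rangle$.

*Proof.* Assume first that $f$ and $h$ are smooth as in Section 2.1. Put $\Psi_x=(g(x,\cdot),\psi)/\sqrt2$, which takes values in the unit ball of $\mathbb R^{2d}$. Call $(x,S)$ *good* if every $q=\langle z,\Psi_x\rangle$ with $\|z\|=1$ satisfies

$$(P_n-P)q\le\omega\operatorname{sd}_P(q)+\omega^2.\tag{5}$$

Otherwise call it *bad*.

**Step 1: a fixed point $x$.** Let $L=n\omega^2/4$. We claim that, for every $x$ and every $I\subset\{1,\dots,n\}$ with $|I|\le d$,

$$\mathbb P\big((x,S)\text{ is bad}\mid S_I\big)\le(3n)^{2d}e^{-L}.\tag{6}$$

We may assume $\omega^2<2$, since otherwise (5) always holds. Replacing $S_I$ by fresh observations changes $P_nq$ by at most $2d/n$. Apply Bernstein's inequality on a $1/n$-net of the unit sphere with at most $(3n)^{2d}$ points. Outside an event of the probability in (6), all unit $z$ satisfy

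$$(P_n-P)q\le\omega\operatorname{sd}_P(q)+\frac{4L/3+2d+2+\omega}{n}.$$

The last term is at most $4L/n=\omega^2$, because $L\ge3d$. This proves (6).

**Step 2: the random point $\hat x$.** The matrix $\nabla A_S(x)$ is a sum of positive semidefinite matrices, one for $h$ and one for each observation. Write it as $WW^\top$, where $W$ concatenates their square roots. The Cauchy–Binet formula gives

$$\det\nabla A_S(x)=\sum_{|I|\le d}c_I(x,S_I),\qquad c_I\ge0 .$$

Let $\phi'$ be the uniform density on the ball of radius $3$. Any two samples satisfy $\|A_S(x)-A_{S'}(x)\|\le2$, so

$$\phi(A_S(x))\le(3n)^d\phi'(A_{S'}(x)).$$

In the term indexed by $I$, take $S'$ equal to $S$ on $I$ and independent of $S$ elsewhere. Then $S$ and $S'$ are conditionally independent given $S_I$. By (3) and (6),

$$\mathbb P\big((\hat x,S)\text{ is bad}\big)\le(3n)^{3d}e^{-L}\sum_I\int\mathbb E\big[c_I(x,S'_I)\,\phi'(A_{S'}(x))\big]dx=(3n)^{3d}e^{-L}=\zeta .$$

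The sum equals one because each $S'$ has law $P^n$, and (3) with $\phi'$ in place of $\phi$ is a density.

**Step 3: duality.** Let $\mathcal W$ be the set of functions satisfying (4). It is convex and weakly compact in $L^2(P)$. Given $q$ as in (5), with standard deviation $\sigma$, take

$$w=1+\min\{\eta/2,\ \omega/\sigma\}\,(q-Pq)\in\mathcal W .$$

Then

$$P(wq)-Pq=\min\{\eta\sigma^2/2,\ \omega\sigma\}\ge\omega\sigma-\frac{\omega^2}{2\eta}.$$

Suppose $(\hat x,S)$ is good. Comparing support functions shows that $P_n\Psi_{\hat x}$ is within $3\omega^2/(2\eta)$ of the compact convex set $\{P(w\Psi_{\hat x}):w\in\mathcal W\}$. Choose $w$ giving the nearest point, and put

$$v=u+P(wg(\hat x,\cdot))-P_ng(\hat x,\cdot).$$

Then $\nabla h(\hat x)+P(wg(\hat x,\cdot))=v$. Both norm bounds follow, since $\|u\|\le\omega^2/12$.

**Step 4: general $f$ and $h$.** With probability at least $1-\zeta$, the good event holds for infinitely many of the smoothed problems. On that event, for each $\eta$ extract a subsequence along which $w_j$ converges weakly and $v_j$ converges. The stated bounds pass to the limit, and (S2) finishes the proof. ∎

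### 2.3 Proof of Theorem 2

Apply Proposition 4 with $\psi=g^*$. Define the nonnegative convex functions

$$D_s(x)=f(x,s)-f(x^*,s)-\langle g^*(s),x-x^*\rangle,\qquad D_h(x)=h(x)-h(x^*)+\langle Pg^*,x-x^*\rangle .$$

Then $F-\min F=PD_s+D_h$. Put $\tilde F=P(wD_s)+D_h$. The two-sided bound on $\tilde F$ follows from $|w-1|\le\eta$.

Up to an additive constant,

$$P(wf)+h-\langle v,\cdot\rangle=\tilde F+\langle\bar g+\rho,\cdot\rangle,\qquad\text{where }\rho=P(wg^*)-P_ng^*-v .$$

Proposition 4 gives $\|\rho\|\le6\omega^2/\eta$. ∎

### 2.4 Proof of Theorem 3

(a) Take $\eta=1/2$ in Theorem 2 and let $r=\operatorname{dist}(\hat x,X_P)$. Compare $\hat x$ with its projection on $X_P$, where $\tilde F=0$. This gives

$$F(\hat x)-\min F\le\varepsilon r,\qquad \varepsilon=2\|\bar g\|+24\omega^2 .$$

A minimizer $y$ of $F+2\varepsilon\|\cdot-\hat x\|$ satisfies $\mathcal R(y)\le2\varepsilon$ and $\|y-\hat x\|\le r/2$. Hence $r/2\le\operatorname{dist}(y,X_P)\le\tau_F(2\varepsilon)$. By the bounded differences inequality, $\|\bar g\|\le(1+\sqrt{2\log(1/\zeta)})/\sqrt n$ with probability at least $1-\zeta$.

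For (b) and (c) we use the following observation, valid in any norm. Let $x\notin X_P$ minimize a function $G$. Choose $a$ of dual norm one with $\langle a,x-y\rangle\ge\operatorname{dist}(x,X_P)$ for all $y\in X_P$. For $\epsilon>0$, every minimizer $x'$ of $G-\epsilon\langle a,\cdot\rangle$ has $\langle a,x'-x\rangle\ge0$. Therefore

$$\operatorname{dist}(x',X_P)\ge\operatorname{dist}(x,X_P).\tag{7}$$

(b) Let $\tau=\tau_F(1/(4\sqrt n))$, which we may assume positive. By (7), there is $v\neq0$ with $\|v\|\le1/(2\sqrt n)$ such that the solution sets of $F$ and $F-\langle v,\cdot\rangle$ are at distance at least $\tau$.

Take $h=F$ and $f(x,s)=-\langle s,x\rangle$. Consider the two laws on $\{\pm v/\|v\|\}$ with means $v$ and $0$. Their Kullback–Leibler divergence is at most $\|v\|^2$, so their $n$-fold products are within $1/2$ in total variation. Le Cam's two-point inequality gives the claim.

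(c) Apply Proposition 4 with $\eta=1$ and put $Q=wP$. Then $H(P,Q)\le\omega$. We may assume $\hat x\notin X_P$. By (7), there is $v'$ with $\|v'\|\le4\omega^2$ such that all minimizers of $F_Q-\langle v',\cdot\rangle$ are at least as far from $X_P$ as $\hat x$ is.

Add to $Q$ a mass $\|v'\|$ on the loss $-\langle v',\cdot\rangle/\|v'\|$, and normalize to obtain $Q'$. Since $h$ is an indicator, $X_{Q'}=\arg\min(F_Q-\langle v',\cdot\rangle)$. Also $H(P,Q')\le\omega+\sqrt{2\|v'\|}\le4\omega$. This proves the upper bound.

The converse is Le Cam's inequality with $\mathrm{TV}(P^n,Q^n)\le\sqrt n\,H(P,Q)$. ∎

### 2.5 Proof of Theorem 1(b)

Take $u\sim N(0,\sigma^2I)$ in (1). By (S1), (S2) and Fatou's lemma, it suffices to treat smooth $f$ and $h$.

Fix the sample and write $g_i=g(x,S_i)$ and $u=A_S(x)$. Let $p_{i,t}$ be the density (3) after adding $t\ge-1/n$ to the weight of $S_i$. Let $\mathbb E_u$ denote integration against $p_S$.

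Adding weight cannot decrease the determinant. Hence

$$p_{i,\sigma}/p_S\ge\exp\big(-\langle u,g_i\rangle/\sigma-1/2\big).$$

Integrating against $p_S$ and using $y_+\le e^{y-1}$ gives $\mathbb E_u\langle u,g_i\rangle_-\le\sigma$.

Now remove $S_i$. Let $G=\nabla A_S(x)$ and $L_i=\frac1nG^{-1/2}\nabla^2f(x,S_i)G^{-1/2}$. Then $L_i\succeq0$, $\sum_iL_i\preceq I$, and

$$\frac{p_{i,-1/n}}{p_S}=\exp\Big(\frac{\langle u,g_i\rangle}{n\sigma^2}-\frac{\|g_i\|^2}{2n^2\sigma^2}\Big)\det(I-L_i).$$

We have $\det(I-L_i)\ge1-\operatorname{tr}L_i$, and $(1-e^{-a}b)_+\le a_++1-b$ for $b\in[0,1]$. Therefore

$$\frac1n\sum_i\mathrm{TV}(p_S,p_{i,-1/n})=\frac1n\sum_i\mathbb E_u\Big(1-\frac{p_{i,-1/n}}{p_S}\Big)_+\le\frac1{n\sigma}+\frac1{2n^2\sigma^2}+\frac dn=:\alpha .$$

Let $z(x)=\nabla F(x)/\|\nabla F(x)\|$, with $z(x)=0$ where the gradient vanishes. Put $\chi(x,s)=\langle z(x),Pg(x,\cdot)-g(x,s)\rangle\in[-2,2]$. Then

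$$\|\nabla F(\hat x)\|=\langle z(\hat x),u\rangle+\frac1n\sum_i\chi(\hat x,S_i).$$

The density $p_{i,-1/n}$ does not involve $S_i$, so $\mathbb E\int\chi(x,S_i)\,p_{i,-1/n}(x)\,dx=0$. It follows that $\mathbb E\|\nabla F(\hat x)\|\le\sigma\sqrt d+4\alpha$. Take $\sigma=2d^{-1/4}n^{-1/2}$. ∎

## 3. Estimating adaptively chosen means

An analyst chooses measurable functions $q_1,\dots,q_N$ one at a time, subject to

$$\sum_kq_k(s)^2\le4\quad\text{for all }s.\tag{8}$$

After each choice, a mechanism holding $n$ samples returns an estimate $a_k$ of $Pq_k$. The analyst may use earlier answers and any randomness independent of the mechanism's sample. Put $\mathcal E^2=\sum_k(a_k-Pq_k)^2$.

**Proposition 5.** If $N\ge2$ and $n\ge C_1N^6$, there is a mechanism such that, for all $t\ge0$,

$$\mathbb P\big(\mathcal E^2>C(1+t)\log N/n\big)\le e^{-t}+1/n .$$

The plan is to express the queries through $O(\log N)$ families of functions, each with a Gram matrix of controlled operator norm. One block of the sample can then serve a whole family.

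### 3.1 An online covering lemma

Put $\lambda_j=7\cdot32^{-j}$ and $J=\lceil\log_{32}N\rceil$. Identify $\mathbb R^k$ with the first $k$ coordinates of $\mathbb R^N$.

**Lemma 6.** Suppose vectors $y_k\in\mathbb R^k$ arrive at times $k=1,\dots,N$, with $\sum_k\|y_k\|^2\le7$. One can create vectors $b$, called *atoms*, online, each assigned to a level $j\in\{0,\dots,J\}$, so that:

1. The atoms created by time $k$ lie in $\mathbb R^k$ and satisfy $\sum bb^\top\succeq\sum_{i\le k}y_iy_i^\top$.
2. The atoms of level $j$ satisfy $\sum bb^\top\preceq2\lambda_jI$.
3. The number $m_j$ of atoms of level $j$ satisfies $m_j\le12N$, and $\sum_j\lambda_jm_j\le C$.

*Proof.* Level $j<J$ receives matrices $0=M_0\preceq M_1\preceq\dots\preceq\lambda_jI$ online, with $M_k$ supported on $\mathbb R^k$. It creates atoms and passes a sequence $M'_k$ to level $j+1$. Level $0$ receives $M_k^{(0)}=\sum_{i\le k}y_iy_i^\top$. Write $\theta=\lambda_{j+1}$, and let $\nu(M,t)$ count the eigenvalues of $M$ above $t$.

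**Creating atoms.** Maintain a matrix $D\preceq M_k$, initially zero, and write $E=M_k-D$. At time $k$, while some $y$ satisfies

$$y^\top Ey>y^\top(D+\tfrac\theta2I)y,$$

put $\beta=Ey/\sqrt{y^\top Ey}$, add $\beta\beta^\top$ to $D$, and create the atom $\sqrt2\beta\in\mathbb R^k$.

Cauchy–Schwarz gives $\beta\beta^\top\preceq E$, so $D\preceq M_k$ is preserved. This proves property 2 for this level.

Since $\langle\beta,y\rangle^2=y^\top Ey$, we have $\beta^\top(D+\frac\theta2I)^{-1}\beta>1$. Each step therefore doubles $\det(I+2D/\theta)$. After $m$ steps, $D$ has rank at most $m$ and $D\preceq M_N\preceq32\theta I$. Thus

$$2^m\le\det(I+2D/\theta)\le65^{\nu(M_N,\theta/5)}(1.4)^m .$$

In particular the loop terminates, and

$$m_j\le12\,\nu(M_N,\theta/5).\tag{9}$$

**The sequence passed on.** Let $D_k$ be the value of $D$ after time $k$. Then $X_k=M_k-2D_k\preceq\frac\theta2I$. The sequence $X_k$ need not increase, so we replace it by an increasing majorant. Put

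$$B_k=(\theta I-X_k)^{-1},\qquad \tilde B_k=(\theta I-M_{k-1}+2D_k)^{-1},\qquad \Delta_k=\sum_{i\le k}(B_{i-1}-\tilde B_i).$$

We have $\tilde B_k\preceq B_k$ and $\tilde B_k\preceq B_{k-1}$. The rank of $B_{k-1}-\tilde B_k$ is at most the number of atoms created at time $k$. So $\Delta_k\succeq0$ has rank at most $m_j$, and $B_k+\Delta_k$ increases from $\theta^{-1}I$.

Define $M'_k=\theta I-(B_k+\Delta_k)^{-1}$. This sequence increases from $0$, is bounded by $\theta I$, and is supported on $\mathbb R^k$ at time $k$. The difference

$$M'_k-X_k=B_k^{-1}-(B_k+\Delta_k)^{-1}$$

is positive semidefinite of rank at most $m_j$. Since $X_k\preceq M_k$, it follows that

$$M_k\preceq2D_k+M'_k,\qquad \nu(M'_N,t)\le\nu(M_N,t)+m_j.\tag{10}$$

**The last level.** At time $k$, level $J$ creates $\sqrt{\lambda_J}$ times the $k$th coordinate vector. These atoms dominate its input and satisfy property 2. Property 1 now follows from (10).

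**Counting.** By (9) and (10), for $j<J$,

$$m_j\le12\,\nu(M_N^{(0)},\lambda_j/160)+12\sum_{i<j}m_i .$$

Let $T=\sum_{j<J}\lambda_jm_j$. Multiplying by $\lambda_j$ and summing the geometric series gives $T\le C\operatorname{tr}M_N^{(0)}+\frac{12}{31}T$. So $T\le C$. Finally, $\lambda_Jm_J=\lambda_JN\le7$, and (9) gives $m_j\le12N$. ∎

### 3.2 Proof of Proposition 5

Split the sample into $N$ *Gram blocks* of size $\lfloor n/(2N)\rfloor$ and $J+1$ *level blocks* of size $n_0=\lfloor n/(2J+2)\rfloor$.

**Step 1: represent queries by vectors.** When $q_k$ arrives, estimate $\Gamma_{ik}=P(q_iq_k)$ for $i\le k$ on the $k$th Gram block. This builds a symmetric matrix $\hat\Gamma$. Call the run *valid* as long as all these estimates are accurate to $N^{-2}$. By Hoeffding's inequality, the whole run is valid except with probability $2N^2e^{-cn/N^5}\le1/(2n)$.

Put $\tilde\Gamma=\hat\Gamma+2I/N$. On a valid run, $\tilde\Gamma\succeq\Gamma+I/N$ and $\operatorname{tr}\tilde\Gamma\le7$. If $\tilde\Gamma$ ever fails to be positive definite or has trace above $7$, the mechanism answers zero from then on.

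Online Cholesky factorization gives vectors $y_k\in\mathbb R^k$ with Gram matrix $\tilde\Gamma$. Define a linear map by $\Phi y_k=q_k$. It is known on $\mathbb R^k$ at time $k$. On a valid run, (8) and $\tilde\Gamma\succeq\Gamma+I/N$ give

$$\|\Phi y\|_{L^2(P)}\le\|y\|,\qquad\|\Phi y\|_\infty\le2\sqrt N\,\|y\|.\tag{11}$$

**Step 2: express queries through atoms.** Apply Lemma 6 to the $y_k$. Let $B$ have the current atoms as rows. We maintain a matrix $U$ with $\|U\|_{\rm op}\le1$ such that the rows of $UB$ are $y_1,\dots,y_k$.

When $y_k$ arrives, pad $U$ with zero columns for the new atoms, and let $W=(I-U^\top U)^{1/2}$. Property 1 gives $B^\top W^2B\succeq y_ky_k^\top$. Hence $y_k=B^\top Wz$ for some $z$ with $\|z\|\le1$. Append the row $(Wz)^\top$ to $U$. The norm bound is preserved because $Wzz^\top W\preceq W^2$.

When an atom $b$ of level $j$ is created, put $\psi_b=\Phi b/\sqrt{2\lambda_j}$. With $P_{(j)}$ the empirical law of level block $j$, compute

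$$\hat\mu_b=\sqrt{2\lambda_j/n_0}\,\big\lfloor\sqrt{n_0}\,P_{(j)}\psi_b\big\rfloor .$$

Answer $a_k=\sum_bU_{kb}\hat\mu_b$. Define the integers

$$\ell_b=\lfloor\sqrt{n_0}\,P_{(j)}\psi_b\rfloor-\lfloor\sqrt{n_0}\,P\psi_b\rfloor .$$

Since $U$ is a contraction, on a valid run

$$\mathcal E^2\le\sum_b(\hat\mu_b-P\Phi b)^2\le\sum_j\frac{4\lambda_j}{n_0}\sum_{b\text{ of level }j}(1+\ell_b^2).\tag{12}$$

**Step 3: one level does not overfit.** Fix $j$. Condition on the analyst's randomness and on all blocks except level block $j$. That block affects the run only through its integers $\ell_b$.

Consequently, a fixed string $\ell\in\mathbb Z^m$ of possible first $m$ integers determines the first $m$ functions $\psi_1,\dots,\psi_m$ of this level, if they exist. It also determines whether the run is valid up to their creation. Consider only strings for which they exist and the run is valid up to that point.

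By property 2 and (11), the fixed function $\psi_\ell=\sum_i\ell_i\psi_i/\|\ell\|$ has $L^2$ norm at most $1$ and supremum norm at most $2\sqrt N$. If the string $\ell$ occurs and $\|\ell\|^2\ge4m$, then

$$\sqrt{n_0}\,(P_{(j)}-P)\psi_\ell\ge\|\ell\|-\sqrt m\ge\|\ell\|/2 .$$

By Bernstein's inequality and $m\le12N$, this has probability at most

$$e^{-\|\ell\|^2/16}+e^{-c\|\ell\|_1\sqrt{n_0}/N}.$$

Sum over $j$, over $1\le m\le12N$, and over strings with $\|\ell\|^2\ge32(4m+t+j)$. Since $\sum_{i\in\mathbb Z}e^{-i^2/32}\le12$, the first terms total at most

$$\sum_{j\ge0}\sum_{m\ge1}12^me^{-4m-t-j}\le e^{-t}.$$

The second terms total at most $CN^3e^{-c\sqrt{n_0}/N}\le1/(2n)$.

Outside these events and the failure of validity, (12) and property 3 give

$$\mathcal E^2\le\frac C{n_0}\sum_j\lambda_j(m_j+t+j)\le\frac{C(1+t)\log N}n.\qquad∎$$

## 4. Proof of Theorem 1(a)

The objective may have structure at arbitrarily many length scales. The gradient noise at a fine scale can depend on choices made at coarser scales, so reusing a sample can overfit. There may also be too many scales to give each a fresh sample.

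Convexity supplies the way out. If $F$ is almost flat along a segment, then each loss has nearly the same slope in that direction at all nearby near-stationary points, on average over $P$. The noise in a flat direction is thus one scalar statistic, which we can estimate once and subtract. The algorithm repeatedly finds the longest new flat direction, and needs fewer than $3d$ of them.

### 4.1 The estimator

Let $K$ be a large universal constant, and set

$$N=3d,\qquad \omega=Kd\sqrt{\frac{\log n}n},\qquad\delta=6\omega,\qquad\gamma=\frac1{N\sqrt n},\qquad\kappa=\frac\gamma{30\omega}.$$

In this section $\omega$ has this value rather than the one in (2). Since $\kappa=1/(90Kd^2\sqrt{\log n})$, the inequality

$$72N\delta\le\kappa^4\tag{13}$$

holds when $n\ge Cd^{20}\log^5n$, and hence when $n\ge C_0d^{21}$. In particular, $\omega\le\kappa\le1/9$.

Give half the sample to the mechanism of Proposition 5. Split the rest into $2N$ blocks of size $m=\lfloor n/(4N)\rfloor$.

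Start with $R_0=I$, $b_0=0$ and the function $c_0\equiv0$. In round $k$, call a unit vector $z$ **new** if $z^\top R_{k-1}z\ge\kappa^2$, and **old** otherwise. Round $k=1,2,\dots$ has three steps.

**Solve.** On a fresh block, compute the estimator (1), with its uniform tilt, for the loss and regularizer

$$\tfrac13\big(f(x,s)-\langle c_{k-1}(s),x\rangle\big),\qquad\tfrac13\Big(h(x)+\langle b_{k-1},x\rangle+\gamma\sum_{i<k}\|x-x_i\|\Big).$$

Call the result $x_k$.

**Search.** On another fresh block, form the empirical version $\hat F$ of the original objective. Consider the pairs $(r,z)$ with $r>0$, $z$ new, and

$$\hat F(x_k+rz)-\hat F(x_k)\le2\delta r .$$

If there are none, stop and output $x_k$. Otherwise choose such a pair $(r_k,z_k)$ with $r_k$ largest. The maximum exists by lower semicontinuity and the growth of $h$. Define

$$p_k(s)=\frac{f(x_k+r_kz_k,s)-f(x_k,s)}{r_k}.$$

**Query.** Let $Z_k=[z_1\cdots z_k]$, and let $L_kL_k^\top=\kappa^4I+Z_k^\top Z_k$ be the Cholesky factorization. Let $v_1^\top,\dots,v_k^\top$ be the rows of $L_k^{-1}Z_k^\top$, and put

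$$(\tilde q_1,\dots,\tilde q_k)^\top=L_k^{-1}(p_1,\dots,p_k)^\top .$$

Cholesky factors are nested, so earlier $v_i$ and $\tilde q_i$ do not change. Submit

$$q_k=\tilde q_k\,\mathbf 1\{\tilde q_1^2+\dots+\tilde q_k^2\le4\}$$

to the mechanism and receive $a_k$. Set

$$c_k=\sum_{i\le k}v_iq_i,\qquad b_k=\sum_{i\le k}v_ia_i,\qquad R_k=I-\sum_{i\le k}v_iv_i^\top=(I+\kappa^{-4}Z_kZ_k^\top)^{-1}.$$

The truncation enforces (8). Since $\sum_iv_iv_i^\top\preceq I$, it also gives $\|c_k(s)\|\le2$. So the loss in the Solve step is $1$-Lipschitz.

**The algorithm stops by round $N$.** Each chosen direction multiplies $\det R^{-1}$ by $1+\kappa^{-4}z_k^\top R_{k-1}z_k\ge\kappa^{-2}$. After $3d$ directions, the arithmetic–geometric mean inequality would give $\kappa^{-6d}\le(1+3\kappa^{-4})^d$. This is false for $\kappa<1/2$. Unused queries are taken to be zero.

### 4.2 The good event

For $K$ large, the following three statements hold together with probability at least $1-C/n$.

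**(G1)** $\mathcal E\le\omega$.

This is Proposition 5 with $t=\log n$.

**(G2)** Every Solve step satisfies the conclusion of Proposition 4 with $\eta=1$ and the present $\omega$.

Apply that proposition conditionally on the past, with sample size $m$ and $\zeta=n^{-2}$.

**(G3)** In every Search step, uniformly in $r>0$ and unit $z$, the empirical and population means of $(f(x_k+rz,\cdot)-f(x_k,\cdot))/r$ differ by at most $\delta$.

To see this, condition on $x_k$. These slopes lie in $[-1,1]$, are $1$-Lipschitz in $z$, and are continuous and nondecreasing in $r$. Take a $\delta/4$-net of directions. For each direction choose $O(1/\delta)$ radii, including the limits $0$ and $\infty$, whose consecutive population slopes differ by at most $\delta/4$. It suffices to estimate these $(C/\delta)^{d+1}$ means to accuracy $\delta/4$. Hoeffding's inequality does so with failure probability at most $n^{-2}$, because $m\delta^2\ge K^2d\log n$.

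The rest of the argument is deterministic on this event.

By (G2) and the interchange rule, there are subgradients

$$g_k(s)\in\partial f(x_k,s),\qquad \nu_k\in\partial h(x_k),\qquad \pi_{ki}\in\partial\|\cdot-x_i\|(x_k),$$

a function $w_k$ with $\|w_k-1\|_{L^2}\le\omega$, and a vector $u_k$ with $\|u_k\|\le9\omega^2$, such that

$$P[w_k(g_k-c_{k-1})]+\nu_k+b_{k-1}+\gamma\sum_{i<k}\pi_{ki}=u_k .$$

Thus $e_k=Pg_k+\nu_k$ belongs to $\partial F(x_k)$ and satisfies

$$e_k=\xi_k-\beta_{k-1}-\gamma\sum_{i<k}\pi_{ki},\tag{14}$$

where

$$\beta_k=\sum_{i\le k}v_i(a_i-Pq_i),\qquad \xi_k=u_k-P[(w_k-1)(g_k-c_{k-1})].$$

We have $\|\beta_k\|\le\mathcal E$. For unit $z$, Cauchy–Schwarz gives

$$|\langle z,\xi_k\rangle|\le9\omega^2+\omega\,\|\langle z,g_k-c_{k-1}\rangle\|_{L^2}.\tag{15}$$

In particular $\|\xi_k\|\le4\omega$. Since $\mathcal E\le\omega$ and $N\gamma\le\omega$, we obtain

$$\|e_k\|\le\delta.\tag{16}$$

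### 4.3 The noise cancels in old directions

**Lemma 7.** Let $j\le l$ be rounds, and suppose $\|x_l-x_i\|\le r_i$ for all $i<j$. Then $|\langle z,\xi_l\rangle|\le13\kappa\omega$ for every $z$ that is old in round $j$.

*Proof.* Fix $i<j$ and put $y=x_i+r_iz_i$. Let

$$D_s(x)=f(x,s)-f(x_l,s)-\langle g_l(s),x-x_l\rangle\ge0 .$$

Convexity of $h$ gives $PD_s(x)\le F(x)-F(x_l)-\langle e_l,x-x_l\rangle$.

By (16), $F(x_i)-F(x_l)\le\delta r_i$. By the Search step and (G3), $F(y)-F(x_i)\le3\delta r_i$. Also $\|y-x_l\|\le2r_i$. Hence

$$PD_s(x_i)\le2\delta r_i,\qquad PD_s(y)\le6\delta r_i .$$

Now $r_i\big(p_i(s)-\langle z_i,g_l(s)\rangle\big)=D_s(y)-D_s(x_i)$ is a difference of nonnegative functions. Therefore

$$P|p_i-\langle z_i,g_l\rangle|\le8\delta.\tag{17}$$

Consider the vectors $\Delta=(q_i-\langle v_i,g_l\rangle)_{i<j}$ and $\tilde\Delta=(\tilde q_i-\langle v_i,g_l\rangle)_{i<j}$. The vector $(\langle v_i,g_l\rangle)_{i<j}$ has norm at most $1$. So $\|\Delta\|\le3$ always. If $\|\tilde\Delta\|\le1$, no truncation occurs and $\Delta=\tilde\Delta$. In either case $\|\Delta\|^2\le9\|\tilde\Delta\|$.

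Moreover, $\tilde\Delta=L_{j-1}^{-1}(p_i-\langle z_i,g_l\rangle)_{i<j}$ and $\|L_{j-1}^{-1}\|_{\rm op}\le\kappa^{-2}$. By (17) and (13),

$$P\|\Delta\|^2\le72N\delta\kappa^{-2}\le\kappa^2 .$$

Finally, decompose

$$\langle z,g_l-c_{l-1}\rangle=\langle R_{j-1}z,g_l\rangle-\sum_{i<j}\langle z,v_i\rangle\Delta_i-\sum_{j\le i<l}\langle z,v_i\rangle q_i .$$

Because $z$ is old in round $j$,

$$\|R_{j-1}z\|\le\kappa,\qquad \sum_{j\le i<l}\langle z,v_i\rangle^2\le z^\top R_{j-1}z\le\kappa^2.\tag{18}$$

The three terms therefore have $L^2$ norms at most $\kappa$, $\kappa$ and $2\kappa$. Now use (15) and $\omega\le\kappa$. ∎

### 4.4 Later iterates stay close

**Lemma 8.** $\|x_l-x_j\|\le r_j$ for all rounds $j<l$.

*Proof.* Suppose not. Choose a violating pair with $l$ smallest, and then $j$ smallest. Let $r=\|x_l-x_j\|>r_j$ and $z=(x_l-x_j)/r$.

By (16), $F(x_l)-F(x_j)\le\delta r$. By (G3), the pair $(r,z)$ satisfies the inequality in the Search step of round $j$. Since $r_j$ was maximal, $z$ is old in round $j$.

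By minimality of the violating pair, Lemma 7 applies to both $\xi_l$ and $\xi_j$. By (18) and (G1), $|\langle z,\beta_{l-1}-\beta_{j-1}\rangle|\le\kappa\omega$.

It remains to examine the penalty terms in (14).

- For $i<j$, monotonicity of subgradients gives $\langle\pi_{li}-\pi_{ji},z\rangle\ge0$.
- For $i=j$, we have $\pi_{lj}=z$.
- For $j<i<l$, minimality gives $\|x_i-x_j\|\le r_j<r$. So $\langle x_l-x_i,z\rangle>0$, and hence $\langle\pi_{li},z\rangle>0$.

Subtract (14) for round $j$ from (14) for round $l$. Monotonicity of $\partial F$ gives

$$0\le\langle e_l-e_j,z\rangle\le27\kappa\omega-\gamma=-3\kappa\omega,$$

a contradiction. ∎

### 4.5 Conclusion

Let $k\le N$ be the last round. Take any $r>0$ and any unit $z$.

If $z$ is new, the stopping rule and (G3) give $F(x_k+rz)>F(x_k)$.

If $z$ is old, Lemmas 7 and 8 and equation (14) give

$$\frac{F(x_k+rz)-F(x_k)}r\ge\langle e_k,z\rangle\ge-13\kappa\omega-\mathcal E-(k-1)\gamma\ge-\mathcal E-n^{-1/2}.$$

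So $x_k$ minimizes $F+(\mathcal E+n^{-1/2})\|\cdot-x_k\|$. Equivalently,

$$\mathcal R(x_k)\le\mathcal E+n^{-1/2}.$$

Proposition 5 now gives the probability bound in Theorem 1(a).

For the expectation, replace the output by a minimizer of $h$ whenever $\operatorname{dist}(0,\partial h(x_k))>2$. This never happens on the good event, and it ensures $\mathcal R(\hat x)\le3$ always. Integrating the tail bound completes the proof. ∎

## 5. What remains open

We do not know whether the factor $\sqrt{\log d}$ in Theorem 1(a) is needed for large $n$. The exponent $21$ has not been optimized, and the minimax residual for smaller $n$, especially $n\le d$, is still undetermined. The lower bound of [10] shows that some dependence on dimension is necessary there.

Theorems 1(b), 2 and 3 require one convex minimization. The estimator of Theorem 1(a) also involves a nonconvex search, and we do not claim that it is efficient or online. Finally, we assume bounded subgradients, whereas [1] assumes moment bounds.
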